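# Optimal Worst-Case Error Assessment under Arbitrary Gate Noise: Fidelity and Its Deviation beyond Unitary Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fault tolerance depends on the diamond distance of a gate, while experiments usually report its average infidelity $r$. Cho, Sohn, Hwang and Bang recently bounded the diamond distance using $r$ and the fidelity deviation $D$, assuming that the error is exactly unitary. We remove this assumption. For arbitrary channels in any dimension $d$, the largest diamond distance allowed by upper bounds on $r$ and $D$ is $\sqrt{\Phi}+O(\Phi)$. Here $\Phi\le\frac32r+\frac{d+1}{\sqrt2}D$ is explicit, and the remainder is uniform in $d$. With leakage, the bound $\sqrt{2r+(d+1)D}$ holds, and both constants are optimal as $d$ grows. For unitary errors, we show that the earlier certificate is not always tight and replace it by the exact optimum in the low-error regime. Finally, we determine up to a universal factor the best certificate that also uses the unitarity. This lowers the dimension factor in the known unitarity-based bounds from $d^{3/2}$ to $d^{1/2}$.

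---

Threshold theorems for fault-tolerant quantum computation (FTQC) restrict the worst-case error of each gate. Let $\mathcal E$ be the error channel on $\mathbb C^d$, that is, the implemented gate followed by the ideal inverse. Its worst-case error is the diamond distance [2]

$$d_\diamond:=\tfrac12\max_\rho\|(\mathcal E\otimes\mathcal I)(\rho)-\rho\|_1, \tag{1}$$

where $\rho$ is a state of the system and an ancilla. More accessible quantities are the Haar mean and standard deviation of $f(\psi):=\langle\psi|\mathcal E(|\psi\rangle\langle\psi|)|\psi\rangle$,

$$F:=\int d\psi\,f(\psi),\qquad D:=\Big(\int d\psi\,f(\psi)^2-F^2\Big)^{1/2}. \tag{2}$$

These are the gate fidelity and the fidelity deviation. We write $r:=1-F$.

The usual fidelity-only conversion is $d_\diamond\le\sqrt{d(d+1)r}$ [3,4]. The better order $\sqrt{dr}$ is known from work on channel certification [5,6]. One refinement adds the unitarity $u$ [7]. For unital noise, Kueng et al. [8] bounded $d_\diamond$ by a quantity of order $d^2\sqrt{u-2p+1}$, where $p:=1-dr/(d-1)$. Wallman [9] proved for all channels that

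$$d_\diamond\le\sqrt{\tfrac14d(d^2-1)(u-2p+1)+\tfrac12(d+1)^2r^2}. \tag{3}$$

A second refinement adds $D$. The variance of the gate fidelity was computed in Refs. [10,11], and Cho et al. [1] turned it into a worst-case certificate for unitary errors. They listed coherent-plus-incoherent noise and leakage as directions for future work.

In this work, we treat both cases. Our main result is the optimal $(F,D)$ certificate for arbitrary channels, to leading order in the noise strength and in every dimension. We then give a certificate that allows leakage, solve the unitary extremal problem exactly, and combine $D$ with $u$. Complete proofs are in the Supplementary Information (SI).

## Results

**The existing certificate has two limitations.** Let $\mathcal E(\rho)=X\rho X^\dagger$ with $X$ unitary, and let $m(X)$ be the distance from the origin to the convex hull of its spectrum. Lemmas 1 and 2 of Ref. [1] state that $d_\diamond=\sqrt{1-m(X)^2}$ and that $(F,D)$ fixes $P:=|\mathrm{Tr}X|$ and $Q:=|\mathrm{Tr}X^2+(\mathrm{Tr}X)^2|$ through

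$$P^2=d(d+1)F-d,\qquad Q^2=(d)_4(D^2+F^2)-2d(d+3)-4(d+2)P^2. \tag{4}$$

Here $(d)_k:=d(d+1)\cdots(d+k-1)$. The main theorem of Ref. [1] gives, for $d\ge4$,

$$m(X)\ge c_0:=\frac Pd-\frac{\sqrt{(d-2)\,[dQ+d^2-(d+2)P^2]}}{2d}. \tag{5}$$

The first limitation is the unitary hypothesis. For other channels, $c_0$ can be undefined, or it can certify a value below the true error (Example (ii)). The second concerns tightness. Ref. [1] states that Eq. (5) is tight for all admissible data and is saturated by the CZ phase error. The inequality is correct, but these two statements are not (Theorem 3).

**Coherent and dissipative parts of a general error.** Write the Kraus operators of $\mathcal E$ as $\eta_kI+L_k$ with $\mathrm{Tr}L_k=0$, and set

$$M:=\sum_kL_k^\dagger L_k,\qquad \ell:=\sum_k\bar\eta_kL_k,\qquad H:=\tfrac i2(\ell-\ell^\dagger).$$

Let $\beta$ be half the difference between the largest and smallest eigenvalues of $H$. Choose corresponding orthonormal eigenvectors $|1\rangle,|2\rangle$, and put $\sigma:=|1\rangle\langle1|-|2\rangle\langle2|$.

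**Lemma 1 (Normal form).** *Every channel satisfies*

$$\mathcal E(\rho)-\rho=-i[H,\rho]+\sum_kL_k\rho L_k^\dagger-\tfrac12\{M,\rho\}. \tag{6}$$

*Moreover, $d_\diamond\le\beta+\|M\|$ and $\beta^2\le z:=\frac14\sum_k|\mathrm{Tr}(\sigma L_k)|^2$.*

*Proof sketch.*—Trace preservation expresses the Hermitian part of $\ell$ through $M$. The inequalities follow from the triangle and Cauchy–Schwarz inequalities (SI, Sec. I). ∎

This Lindblad-type splitting is standard in the analysis of gate errors [12,13]. What we add is control of $z$ and $\|M\|$ by $(r,D)$.

A channel *with leakage* has output space $\mathbb C^d\oplus\mathcal K$ and is compared with the embedding of $\mathbb C^d$. Its Kraus operators have additional blocks $J_k:\mathbb C^d\to\mathcal K$, and we set $N:=\sum_kJ_k^\dagger J_k$. Unless leakage is mentioned, we assume there is none.

**Lemma 2 (Size of the dissipative part).** *With or without leakage,*

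$$\|M+N\|\le\Gamma(r,D):=\min\{(d+1)r,\ 2r+(d+1)D\}. \tag{7}$$

*Proof sketch.*—Take a top eigenvector $v$ of $M+N$. A large eigenvalue forces a large covariance between $1-f(\psi)$ and $|\langle v|\psi\rangle|^2$, and $D$ bounds this covariance (SI, Sec. II). ∎

**From $(F,D)$ to the optimal certificate for arbitrary noise.** Define

$$a_d:=\frac{3d(d-2)(d+2)(d+3)}{2(3d^2+6d-1)},\qquad b_d:=\frac{3(d)_4}{32},$$

$$\Phi(r,D):=\min\Big\{\tfrac{d+1}2r,\ \min_{0\le\theta\le2/3}\Big[\tfrac32(1-\theta)r+D\sqrt{(1-\theta)^2a_d+\theta^2b_d}\Big]\Big\}. \tag{8}$$

A closed form is given in Methods. Taking $\theta=0$ and using $a_d\le(d+1)^2/2$ gives

$$\Phi\le\tfrac32r+\tfrac{d+1}{\sqrt2}D. \tag{9}$$

**Theorem 1 (Optimal certificate for all channels).** *Let $d\ge2$. Let $\Delta(r,D)$ be the largest diamond distance of a channel on $\mathbb C^d$ with infidelity at most $r$ and fidelity deviation at most $D$. Then*

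$$(1-15\Phi)\sqrt\Phi\ \le\ \Delta(r,D)\ \le\ \sqrt\Phi+\Gamma\ \le\ \sqrt\Phi+4\Phi. \tag{10}$$

*Proof sketch.*—Average the landscape $1-f(\psi)$ over the unitaries that preserve $\sigma$ up to sign. This keeps $r$ and $z$ fixed and cannot increase $D$. The result is a nonnegative combination of six explicit polynomials. Projecting it onto two orthogonal functions gives $z\le\Phi$, and Lemmas 1 and 2 then give the upper bound. The extremal channel rotates two levels, exchanges population between them, and lets the other levels relax into them. The incoherent processes flatten the landscape and so hide the rotation from $D$ (SI, Sec. III). ∎

Theorem 1 needs no noise model. The two sides of Eq. (10) agree up to a relative error $O(\sqrt\Phi)$, with no dimension factor.

When $D=O(r/d)$, the certificate is $O(\sqrt r)$, so it saves a factor of order $\sqrt d$ over the best fidelity-only conversion. If $dD/r$ is held at a positive constant as $d\to\infty$, the ratio of the two sides of Eq. (9) tends to one. Neither $3/2$ nor $1/\sqrt2$ can therefore be lowered.

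For one qubit, $\Phi=\min\{3r/2,\ r/2+\sqrt5D\}$. Thus $D$ is informative already at $d=2$, although it is fixed by $F$ for single-qubit unitary errors [1].

Leakage changes the constants but not the scaling.

**Theorem 2 (Certificate with leakage).** *With or without leakage, every pure system–ancilla input $\Psi$ has output infidelity at most $\Gamma$. Consequently,*

$$d_\diamond\le\sqrt{2r+(d+1)D}. \tag{11}$$

*If $d_\diamond^2\le C_1r+C_2(d+1)D$ holds for all channels with leakage in all dimensions, then $C_1\ge2$ and $C_2\ge1$.*

*Proof sketch.*—The output infidelity is at most $\|M+N\|$, so Lemma 2 applies. Coherent leakage from one level, combined with relaxation into that level, attains the constants (SI, Sec. II). ∎

The bound $(d+1)r$ on the worst ancilla-free infidelity appears in Ref. [9]. The new part of $\Gamma$ is its second entry.

**The exact certificate for unitary errors.** If the error is known to be unitary, Eq. (5) can itself be improved. Put $n:=d-2$ and

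$$c_1:=\frac{P-n}2,\qquad c_2:=\sqrt{\frac{P^2-n^2}{4(n+1)}}.$$

For $x\in[c_1,c_2]$, define

$$\cos\gamma:=\frac{P^2-n^2-4x^2}{4nx},\qquad q(x):=\big|(8x^2-2)e^{-i\gamma}+4nx+n(n+1)e^{i\gamma}\big|. \tag{12}$$

**Theorem 3 (Exact unitary optimum).** *Let $d\ge4$ be even, and let $(F,D)$ come from a unitary error with $P\ge d-\frac12$. The minimum of $m(X)$ over all unitaries with this pair $(F,D)$ is as follows.*

1. *If $c_0\ge c_1$, it equals $c_0$.*
2. *If $c_0<c_1$, it equals the unique $c_\star\in(c_1,c_2]$ with $q(c_\star)=Q$. In particular, it is strictly larger than $c_0$.*

*Proof sketch.*—The two-angle spectrum of Ref. [1] exists only when $c_0\ge c_1$. Otherwise, a sign argument on the Lagrange conditions forces all $d-2$ interior eigenvalues to coincide. Equation (12) describes these three-level spectra (SI, Sec. IV). ∎

The equation $q(c_\star)=Q$ is a cubic in $c_\star^2$. For two qubits, the hypothesis on $P$ reads $r\le3/16$.

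**Certification from estimated $(F,D)$.** The randomized input–measurement protocol of Ref. [1] estimates $F$ and $D^2$ for any channel. Both $\Phi$ and $\Gamma$ are nondecreasing in $r$ and $D$. Joint upper confidence limits can therefore be inserted into Theorems 1 and 2, and the result holds with the same confidence. The full dimensional gain requires resolving $D$ at the scale $r/d$.

**Examples.** The following values are analytic (Methods).

(i) *CZ phase error.* Let $X=\mathrm{diag}(1,1,1,e^{i\phi})$ with small $\phi\ne0$, so that $d_\diamond=|\sin(\phi/2)|$. To leading order, Eq. (5) gives $\frac12\sqrt{3+2\sqrt3}\,d_\diamond\approx1.27\,d_\diamond$. Theorem 1 gives $\sqrt{3/2}\,d_\diamond\approx1.22\,d_\diamond$ without assuming unitarity. Theorem 3 gives $d_\diamond$ exactly, and it does the same for a small phase error on any multiply controlled phase gate.

(ii) *Rotation with relaxation.* Let $d=4$, and let $\Pi$ project onto $|1\rangle,|2\rangle$. Take the Kraus operators

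$$\sqrt{1-z}\,\Pi+\sqrt{1-z/4}\,(I-\Pi)-i\sqrt z\,\sigma,\qquad \sqrt{z/8}\,|i\rangle\langle j|\quad(i\le2<j).$$

As $z\to0$, both the true error and the certificate of Theorem 1 are asymptotic to $\sqrt z$. Inserting this channel's $(F,D)$ into Eq. (5) gives about $0.906\sqrt z$, which is too small.

(iii) *Pauli rotation followed by Pauli noise.* Consider a rotation about any Pauli operator, followed by any Pauli channel. The measured data satisfy $(d+1)D\le\sqrt2\,r$. Theorem 1 then certifies $d_\diamond\le\sqrt{5r/2}+10r$ for any number of qubits. The earlier bounds quoted above for nonunitary noise all grow with $d$.

**Regime-adaptive certification by combining $r$, $D$ and $u$.** The hybrid bound of Ref. [1] retains the hypothesis of a unitary error, under which $u=1$. The next result applies to all channels, including nonunital ones. Put $\xi:=\sqrt{d(u-p^2)}$, which vanishes for depolarizing noise.

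**Theorem 4 (Optimal hybrid certification).** *Every channel on $\mathbb C^d$ satisfies*

$$d_\diamond\le\min\Big\{\sqrt\Gamma,\ \ \min\{\sqrt\Phi,\tfrac12\xi\}+\Gamma,\ \ \frac{d(d+1)}{d^2-2}\,r+\frac32\xi\Big\}. \tag{13}$$

*The largest diamond distance compatible with upper bounds $r$, $D$ and $\xi$ is within universal constant factors of $\min\{1,\sqrt\Phi,r+\xi\}$.*

*Proof sketch.*—The quantity $\xi$ measures the Hilbert–Schmidt distance from depolarizing noise on traceless operators. Testing against a commutator and an anticommutator bounds $\beta$ and $\|M\|$ together (SI, Sec. V). ∎

Since $u-2p+1=(u-p^2)+(1-p)^2$, the last entry of Eq. (13) is at most

$$\sqrt{\tfrac94d+\big(\tfrac{d^2-1}{d^2-2}\big)^2}\ \sqrt{u-2p+1}.$$

This improves Eq. (3) for every $d\ge4$, by a factor of order $d$, even without measuring $D$.

## Discussion and outlook

The fidelity deviation certifies worst-case error without any assumption of coherence. Its effect is to replace $dr$ by $r+dD$ under the square root in the conversion to diamond distance. The extremal channels show why a separate argument was needed: relaxation can flatten the landscape while a coherent rotation remains.

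The optimality statements have different scopes. Theorem 1 is sharp to leading order for every $d$, among certificates based on upper bounds for $r$ and $D$. A lower bound on $D$ can carry further information, as it does in the second case of Theorem 3. The leakage constants are optimal as $d\to\infty$, and we have not found the optimum with leakage at fixed $d$. All results concern the true $(F,D,u)$ of the error channel, so state-preparation and measurement errors must be controlled separately.

## Methods

**Haar moments.** Write $\mathbb E$ for the Haar average and $\langle A\rangle:=\langle\psi|A|\psi\rangle$. We use the standard identity [14]

$$\mathbb E\,(|\psi\rangle\langle\psi|)^{\otimes k}=\frac1{(d)_k}\sum_{\pi\in S_k}V_\pi, \tag{14}$$

where $V_\pi$ permutes the tensor factors. Define

$$s:=|\psi_1|^2+|\psi_2|^2,\quad t:=|\psi_1|^2-|\psi_2|^2,\quad \varphi:=s-\tfrac13s^2,\quad \tau:=t^2-\tfrac13s^2,\quad\kappa:=\tfrac{d-2}{d+1}.$$

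The vector $(|\psi_j|^2)_j$ is uniform on the simplex. Hence $\mathbb Es^k=(k+1)!/(d)_k$, and $t/s$ is uniform on $[-1,1]$ and independent of $s$. It follows that

$$\mathbb E[\tau\mid s]=0,\qquad\mathbb E\tau^2=\tfrac4{45}\mathbb Es^4=\frac1{b_d},\qquad\mathbb E\varphi=\frac2{d+1},\qquad\mathbb E\varphi^2=\frac{18d^2+42d+4}{3(d)_4}. \tag{15}$$

For $d\ge3$, this gives

$$\mathrm{Var}\,\varphi=\frac{2(d-2)(3d^2+6d-1)}{3(d+1)(d)_4}=\frac{\kappa^2}{a_d}. \tag{16}$$

**Closed form of $\Phi$.** Abbreviate $a=a_d$ and $b=b_d$, and for $d\ge3$ put

$$D_1:=\frac{3r\sqrt{a+4b}}{2(2b-a)},\qquad D_2:=\frac r2\sqrt{\frac{(d-2)^2}a+\frac{(d+1)^2}b}.$$

The extremal path in SI Sec. III B gives three cases.

- For $D\le D_1$, $\Phi=\frac r2+\frac D3\sqrt{a+4b}$.
- For $D_1\le D\le D_2$, $\Phi$ is the larger root of $(\Phi-\frac32r)^2/a+\Phi^2/b=D^2$.
- For $D\ge D_2$, $\Phi=\frac{d+1}2r$.

**Evaluation of the examples.** For $d=4$ and $D=O(r)$, Eq. (4) gives $P^2=16-20r$ and $Q=20-30r+21D^2-\frac32r^2+O(r^3)$. If $D^2/r^2$ stays above and away from $1/14$, then

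$$1-c_0^2=\tfrac54r+\sqrt{\tfrac{21}2D^2-\tfrac34r^2}+O(r^2). \tag{17}$$

If it stays below and away from $1/14$, then $c_0$ is not real for small $r$.

In Example (i), $r=\frac35\sin^2(\phi/2)$ and $D^2=\frac{17}{175}\sin^4(\phi/2)$ [1]. Equation (17) gives the stated factor. Also $D>D_2$, so $\Phi=\frac52r$. The spectrum is the endpoint $x=c_2$ of the three-level family, so $c_\star=c_2=\cos(\phi/2)$.

Example (ii) is the channel $\mathcal E_0$ of SI Sec. III B, with $y=T=z$ and $w=z/8$. Using $a_4=504/71$ and $b_4=315/4$, we find $r=z/2+O(z^2)$ and $D^2=\frac{289}{13440}z^2+O(z^3)$. Hence $\Phi=z+O(z^2)$ and $d_\diamond\ge\sqrt{z(1-z)}$. Equation (17) instead gives $1-c_0^2=\frac{10+7/\sqrt5}{16}z+O(z^2)$.

In Example (iii), each Kraus operator is proportional to $S\cos\phi-iSS'\sin\phi$ for Pauli operators $S,S'$. Treating commuting and anticommuting pairs separately gives $1-f=\sum_jw_j(1-\langle R_j\rangle^2)$, with $w_j\ge0$ and traceless Hermitian unitaries $R_j$. By Eq. (14), $\langle R_j\rangle^2$ has mean $1/(d+1)$ and variance $2d/[(d+1)^2(d+3)]$. Thus $\sum_jw_j=(d+1)r/d$. The triangle inequality gives $(d+1)D\le\sqrt2\,r$, and Eq. (9) gives $\Phi\le5r/2$.

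# Supplementary Information

Throughout, $g:=1-f$ is the infidelity landscape. It has mean $r$ and standard deviation $D$. We write $\mathrm{Var}_\psi(A):=\langle A^\dagger A\rangle-|\langle A\rangle|^2$, $M':=\sum_kL_kL_k^\dagger$ and $n:=d-2$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms.

## I. The normal form: proof of Lemma 1

Put $F_e:=\sum_k|\eta_k|^2$. Expanding the Kraus operators gives

$$\mathcal E(\rho)=F_e\rho+\ell\rho+\rho\ell^\dagger+\sum_kL_k\rho L_k^\dagger.$$

Trace preservation reads $F_eI+\ell+\ell^\dagger+M=I$. Therefore $\ell=\frac12[(1-F_e)I-M]-iH$, which proves Eq. (6). Taking traces gives $F_e=1-\mathrm{Tr}M/d\le1$.

Apply Eq. (6) to a system–ancilla state. After shifting $H$ by the midpoint of its spectrum, the commutator has trace norm at most $2\beta$. Each of the other two terms has trace norm at most $\|M\|$. Hence $d_\diamond\le\beta+\|M\|$.

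Finally, $\mathrm{Im}\,\mathrm{Tr}(\sigma\ell)=-2\beta$. The Cauchy–Schwarz inequality gives

$$4\beta^2\le\Big|\sum_k\bar\eta_k\mathrm{Tr}(\sigma L_k)\Big|^2\le4F_ez\le4z.\qquad∎$$

## II. Dissipation and leakage: proofs of Lemma 2 and Theorem 2

**Step 1: The infidelity of an entangled input.** Let the pure state $\Psi$ have system marginal $\rho$. Its output fidelity is $\sum_k|\mathrm{Tr}\,\rho(\eta_kI+L_k)|^2$. By trace preservation and the shift invariance of variances, its output infidelity equals

$$\mathrm{Tr}\,\rho(M+N)-\sum_k|\mathrm{Tr}\,\rho L_k|^2\le\|M+N\|. \tag{S1}$$

In particular,

$$g=\langle N\rangle+\sum_k\mathrm{Var}_\psi(L_k),\qquad r=\frac{\mathrm{Tr}M}{d+1}+\frac{\mathrm{Tr}N}d. \tag{S2}$$

Thus $\|M+N\|\le\mathrm{Tr}(M+N)\le(d+1)r$.

**Step 2: A covariance identity.** Fix a unit vector $v$. Put $x:=|\langle v|\psi\rangle|^2$ and $A_v:=\langle v|A|v\rangle$. For traceless $L$, Eq. (14) gives

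$$\mathbb E[x\langle A\rangle]=\frac{\mathrm{Tr}A+A_v}{(d)_2},\qquad\mathbb E[x|\langle L\rangle|^2]=\frac{\mathrm{Tr}L^\dagger L+(L^\dagger L)_v+(LL^\dagger)_v}{(d)_3}.$$

Combining these with Eq. (S2),

$$d(d+1)\,\mathrm{Cov}(x,g)=N_v-\frac{\mathrm{Tr}N}d+\frac{(d+1)M_v-M'_v-\mathrm{Tr}M}{d+2}.$$

Multiply by $(d+2)/(d+1)$ and use $M'_v\le\mathrm{Tr}M'=\mathrm{Tr}M$. This yields

$$(M+N)_v\le2r+d(d+2)\,\mathrm{Cov}(x,g).$$

Since $\mathrm{Var}\,x=(d-1)/[d^2(d+1)]$, the last term is at most $(d+2)\sqrt{(d-1)/(d+1)}\,D$. This is at most $(d+1)D$, because $(d+2)^2(d-1)\le(d+1)^3$. Lemma 2 follows.

**Step 3: The diamond distance.** By convexity, the maximum in Eq. (1) is attained at a pure state. The Fuchs–van de Graaf inequality [15] bounds the trace distance by the square root of the infidelity. Equation (S1) and Lemma 2 now give $d_\diamond\le\sqrt\Gamma$.

**Step 4: Optimality of the constants.** Fix $\gamma\in[0,\frac12]$ and a leakage level $|e\rangle$. Take the Kraus operators

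$$\big(\sqrt{1-\epsilon}\,|1\rangle+\sqrt\epsilon\,|e\rangle\big)\langle1|+\sqrt{1-\gamma\epsilon}\,(I-|1\rangle\langle1|),\qquad\sqrt{\gamma\epsilon}\,|1\rangle\langle j|\quad(j\ge2).$$

The input $|1\rangle$ shows that $d_\diamond\ge\sqrt\epsilon$. With $x=|\psi_1|^2$, the landscape is

$$g=\epsilon\,[\gamma+(1-2\gamma)x+\gamma x^2]+O(\epsilon^2).$$

The standard deviation of $x$ is asymptotic to $1/d$, and that of $x^2$ is $O(d^{-2})$. Letting $\epsilon\to0$ and then $d\to\infty$ gives $r/\epsilon\to\gamma$ and $(d+1)D/\epsilon\to1-2\gamma$. The choices $\gamma=\frac12$ and $\gamma=0$ force $C_1\ge2$ and $C_2\ge1$. ∎

## III. Main result: proof of Theorem 1

Write $a=a_d$ and $b=b_d$. The cases $d=2$ and $d\ge3$ are handled together, with the differences noted.

### A. The upper bound

Since $\Phi$ and $\Gamma$ are nondecreasing, we may take $r,D$ to be the actual parameters of the channel.

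**Step 1: Reduction to six functions.** Let $\Pi:=|1\rangle\langle1|+|2\rangle\langle2|$. Let $G$ be the group generated by independent phases on $|1\rangle$ and $|2\rangle$, their exchange, and all unitaries on the orthogonal complement.

Under conjugation by $G$, the traceless matrices split into at most six irreducible subspaces. They are pairwise inequivalent, being distinguished by their phase weights, the action of $U(n)$, and the sign under exchange. Summing $\mathrm{Var}_\psi$ over an orthonormal basis of each gives, up to positive normalization, the following functions. Here $i\le2<j$.

$$\begin{aligned}
\sigma:&\quad g_\sigma=s-t^2=\varphi-\tau,\\
|1\rangle\langle2|,\ |2\rangle\langle1|:&\quad g_{\rm fl}=s-\tfrac12(s^2-t^2)=\varphi+\tfrac12\tau,\\
|i\rangle\langle j|:&\quad g_{\rm in}=(2-s)(1-s)=2-3\varphi,\\
|j\rangle\langle i|:&\quad g_{\rm out}=ns-s(1-s),\\
\Pi-\tfrac2dI:&\quad g_\Pi=s(1-s),\\
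\text{traceless on the complement}:&\quad g_{\rm c}=\tfrac{n-1}n(1-s)(n+s).
\end{aligned}$$

For $d=2$, only the first two occur.

Let $\bar g(\psi)$ be the average of $g(V\psi)$ over $V\in G$. It has mean $r$ and, by Jensen's inequality, standard deviation at most $D$. By Eq. (S2), $g$ depends linearly on the positive operator $\sum_k|L_k)(L_k|$ on the space of traceless matrices. By Schur's lemma, the average of this operator is a nonnegative scalar on each irreducible subspace.

The coefficient of $\sigma$ in $L_k$ is $\mathrm{Tr}(\sigma L_k)/2$. Hence, with $z$ as in Lemma 1,

$$\bar g=zg_\sigma+(y-z)g_{\rm fl}+R(s)=y\varphi-T\tau+R(s),\qquad T:=\tfrac12(3z-y). \tag{S3}$$

Here $y\ge z$, and $R$ is a nonnegative combination of the last four functions. Steps 2 and 3 use only this form of $\bar g$.

**Step 2: A linear functional that dominates $y$.** For $d\ge3$, define

$$\omega(s):=\frac32+\kappa\,\frac{\varphi-\mathbb E\varphi}{\mathrm{Var}\,\varphi},\qquad Y:=\mathbb E[\omega\bar g].$$

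Equation (15) gives $\mathbb E\omega=\frac32$, $\mathbb E[\omega\varphi]=1$ and $\mathbb E[\omega\tau]=0$. It follows that $\mathbb E[\omega g_{\rm in}]=0$. Since $\omega$ is strictly increasing, it changes sign at a single point $s_0\in(0,1)$.

The three ratios

$$\frac{g_{\rm out}}{g_{\rm in}}=\frac{s(n-1+s)}{(2-s)(1-s)},\qquad\frac{g_\Pi}{g_{\rm in}}=\frac s{2-s},\qquad\frac{g_{\rm c}}{g_{\rm in}}=\frac{n-1}n\cdot\frac{n+s}{2-s}$$

are nondecreasing on $[0,1)$. So $h:=R/g_{\rm in}$ is nondecreasing, and

$$\mathbb E[\omega R]=\mathbb E\big[\omega g_{\rm in}\,(h-h(s_0))\big]\ge0.$$

Therefore $Y\ge y$. For $d=2$, we have $r=2y/3$ and set $Y:=y=3r/2$. In both cases,

$$z\le Y,\qquad z\le\tfrac13Y+\tfrac23T. \tag{S4}$$

**Step 3: The variance constraint.** The functions $\varphi-\mathbb E\varphi$ and $\tau$ are orthogonal and have mean zero. Bessel's inequality and Eqs. (15) and (16) give

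$$\frac{(Y-\frac32r)^2}a+\frac{T^2}b\le D^2, \tag{S5}$$

where the first term is omitted for $d=2$.

For $0\le\theta\le\frac23$, take a convex combination of the inequalities (S4) and apply Cauchy–Schwarz to Eq. (S5). This gives

$$z\le(1-\theta)Y+\theta T\le\tfrac32(1-\theta)r+D\sqrt{(1-\theta)^2a+\theta^2b}. \tag{S6}$$

Also $R\ge0$, so $r\ge y\,\mathbb E\varphi\ge2z/(d+1)$. Thus $z\le\Phi$, and Lemmas 1 and 2 give $d_\diamond\le\sqrt\Phi+\Gamma$.

**Step 4: Comparison of $\Gamma$ and $\Phi$.** For $d\ge3$,

$$\frac{(d+1)^2}a\le\frac{2(d+1)^2}{(d-2)(d+3)}\le\frac{16}3,\qquad\frac{(d+1)^2}b<1.$$

Hence $(1-\theta)^2a+\theta^2b\ge(1/a+1/b)^{-1}\ge(d+1)^2/16$. The bracket in Eq. (8) is then at least $\frac14[2r+(d+1)D]$, so $\Gamma\le4\Phi$. For $d=2$, the same inequality follows from $\Phi=\min\{3r/2,\ r/2+\sqrt5D\}$.

### B. The lower bound

We may assume $0<\Phi<1/15$, since otherwise there is nothing to prove.

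**Step 1: The extremal landscape.** Follow a path in the $(y,T)$ plane. It begins with the ray

$$(y,T)=(\tfrac32r+\lambda a,\ 2\lambda b),\qquad\lambda\ge0,$$

and follows it until $T=y$. At that point $y\le(d+1)r/2$, because

$$\frac a{2b}=\frac{8\kappa}{3d^2+6d-1}\le\kappa.$$

The path then follows the diagonal $T=y$ until $y=(d+1)r/2$. Along the whole path, $0\le T\le y$ and $3r/2\le y\le(d+1)r/2$.

Set

$$z:=\frac{y+2T}3,\qquad w:=\frac{r-2y/(d+1)}{2\kappa}\ge0,\qquad\alpha:=y-3w=\frac{y-\frac32r}\kappa\ge0,$$

$$g^*:=zg_\sigma+(y-z)g_{\rm fl}+wg_{\rm in}=2w+\alpha\varphi-T\tau.$$

For $d=2$, set $w=0$ and $\alpha=y$ instead. The mean of $g^*$ is $r=2w+\alpha\,\mathbb E\varphi$. Its variance is the left side of Eq. (S5) with $Y=y$, and it increases continuously from zero along the path. Stop when the variance reaches $D^2$, or at the end of the path if it never does.

We claim that $z=\Phi$ at the stopping point. Part A gives $z\le\Phi$. At the end of the path, $z=(d+1)r/2\ge\Phi$. At an earlier stopping point, $(y-\frac32r,T)$ is a nonnegative multiple of $((1-\theta)a,\theta b)$ for some $\theta\le\frac23$. On the ray, $\theta=\frac23$. On the diagonal, the ratio $(y-\frac32r)/T$ increases, so $\theta$ decreases. Both inequalities in Eq. (S6) are equalities for this $\theta$, so again $z\ge\Phi$.

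**Step 2: A channel with nearly this landscape.** We have $2w\le y\le3z<\frac15$. Put $h_1:=\sqrt{1-y}$ and $h_2:=\sqrt{1-2w}$. Let $\mathcal E_0$ have the Kraus operators

$$K_0=h_1\Pi+h_2(I-\Pi)-i\sqrt z\,\sigma,\qquad\sqrt{y-z}\,|1\rangle\langle2|,\qquad\sqrt{y-z}\,|2\rangle\langle1|,\qquad\sqrt w\,|i\rangle\langle j|\quad(i\le2<j).$$

These are trace preserving. The Hermitian and anti-Hermitian parts of $K_0$ commute, so the landscape is $g^*+\delta g_\Pi$ with $\delta:=(h_1-h_2)^2$. For $d=2$, $g_\Pi=0$. In that case put $\mathcal E_\star:=\mathcal E_0$ and skip Step 3.

**Step 3: Removing the second-order excess.** Since $h_1+h_2\ge1$ and $h_2^2-h_1^2=\alpha+w\le y$, we have $\delta\le y(\alpha+w)$. Write $\delta=\delta_1+\delta_2$ with $0\le\delta_1\le y\alpha$ and $0\le\delta_2\le yw$.

Let $\mathcal N$ have the Kraus operators $|i\rangle\langle j|/\sqrt2$ and $|j\rangle\langle i|/\sqrt n$, for $i\le2<j$. Its landscape is $1-\nu g_\Pi$, where $\nu:=\frac12+\frac1n$. Put

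$$\epsilon:=\frac{\delta_2}{\nu+\delta_2}\le2yw,\qquad\mathcal E_1:=(1-\epsilon)\mathcal E_0+\epsilon\mathcal N.$$

The landscape of $\mathcal E_1$ is $(1-\epsilon)(g^*+\delta_1g_\Pi)+\epsilon$. Because $g_\Pi\le\varphi$, its mean is at most

$$r+y\alpha\,\mathbb E\varphi+2yw=(1+y)r.$$

Next, $dg_\Pi/d\varphi=(1-2s)/(1-\frac23s)$ lies in $[-3,1]$. So the standard deviation of $g_\Pi$ is at most $3\sqrt{\mathrm{Var}\,\varphi}$. Since $\alpha\sqrt{\mathrm{Var}\,\varphi}\le D$, the fidelity deviation of $\mathcal E_1$ is at most $(1+3y)D$. Therefore

$$\mathcal E_\star:=\frac{\mathcal E_1+3y\,\mathcal I}{1+3y}$$

has infidelity at most $r$ and deviation at most $D$.

**Step 4: Its worst-case error.** Use the input $(|1\rangle+|2\rangle)/\sqrt2$ and the norm-one observable $-i|1\rangle\langle2|+i|2\rangle\langle1|$. The ideal expectation is zero. Only $K_0$ contributes to the noisy expectation, and its contribution in $\mathcal E_0$ is $2h_1\sqrt z$. Hence

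$$d_\diamond(\mathcal E_\star)\ge\frac{(1-\epsilon)h_1}{1+3y}\sqrt z\ge(1-5y)\sqrt z\ge(1-15\Phi)\sqrt\Phi,$$

where $\epsilon=0$ for $d=2$. ∎

## IV. Unitary errors: proof of Theorem 3

The case $P=d$ is trivial, so assume $P<d$. Choose the global phase so that the eigenvalues satisfy $\sum_je^{i\theta_j}=P$. Then $1-\cos\theta_j\le d-P\le\frac12$, so $|\theta_j|\le\pi/3$. Label the largest phase $\theta_1$ and the smallest $\theta_2$. Then $m(X)=\cos\frac{\theta_1-\theta_2}2$.

**Step 1: Validity of $c_0$.** The proof in Ref. [1] assumes that an optimizer has a conjugation-symmetric spectrum. The following argument, a variant of Samuelson's inequality [16], avoids that assumption.

Since $Q\ge P^2+\sum_j\cos2\theta_j$,

$$\sum_j\Big(\cos\theta_j-\frac Pd\Big)^2\le\frac{dQ+d^2-(d+2)P^2}{2d}. \tag{S7}$$

The vector $\frac12(e_1+e_2)-\frac1d(1,\dots,1)$ has squared norm $n/(2d)$. Applying Cauchy–Schwarz with this vector gives

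$$m(X)\ge\tfrac12(\cos\theta_1+\cos\theta_2)\ge c_0.$$

**Step 2: The case $c_0\ge c_1$.** Here $c_0\le(P-2c_0)/n\le1$. As in Ref. [1], take one conjugate pair with cosine $c_0$ and $n/2$ conjugate pairs with cosine $(P-2c_0)/n$. This spectrum has trace $P$ and makes Eq. (S7) an equality for the given $Q$. Its sum $\sum_je^{2i\theta_j}$ is real, so its second invariant is $Q$. Its overlap is $c_0$, which proves part 1.

**Step 3: The three-level family.** Consider the spectrum consisting of $e^{i\alpha}$, $e^{-i\alpha}$ and $n$ copies of $e^{i\gamma}$, with $|\gamma|\le\alpha<\pi/2$. Its overlap is $x=\cos\alpha$. Its trace has modulus $P$ exactly when $\cos\gamma$ is given by Eq. (12), and its second invariant is then $q(x)$. The condition $x\le\cos\gamma\le1$ is equivalent to $c_1\le x\le c_2$.

Put $y:=4x^2$, $B:=P^2-n^2$ and $C:=n(n+1)$. Expanding Eq. (12) gives

$$q^2=\frac{2(n+1)}n\,\frac{(y-1)(B-y)^2}y+2(2y-2+C)(B-y)+4n^2y+(C+2-2y)^2.$$

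With $\zeta:=(B-y)/(ny)=\cos\gamma/x$, differentiation gives

$$\frac{dq^2}{dy}=(\zeta-1)\big[2C(\zeta+1)+4(n+1)-4y\big].$$

For $x<c_2$, we have $\zeta>1$. The bracket is positive because $n\ge2$ and $y\le4$. Thus $q$ is strictly increasing on $[c_1,c_2]$.

At $x=c_1$, we have $\gamma=0$, and all inequalities in Step 1 are equalities. So Eq. (5), evaluated at $(P,q(c_1))$, returns $c_1$. Since $c_0$ decreases with $Q$, the condition $c_0<c_1$ is equivalent to $Q>q(c_1)$. We assume this from now on.

**Step 4: A regular extremal problem.** Let

$$\mathcal S:=\Big\{\theta\in(-\tfrac\pi2,\tfrac\pi2)^d:\ \sum_je^{i\theta_j}=P\Big\}.$$

This set is compact, since $|\theta_j|\le\pi/3$ on it. It is a smooth manifold, because the gradients of the two real constraints are dependent only when all phases coincide, which $P<d$ excludes.

On $\mathcal S$, write $P^2+\sum_je^{2i\theta_j}=\tilde Qe^{2i\theta_0}$ with $\tilde Q>0$. Since $d/P^2<\frac12$, the function $\tilde Q$ is smooth, and we can take $|\theta_0|<\pi/12$. Thus every $\vartheta_j:=\theta_j-\theta_0$ lies in $(-\pi/2,\pi/2)$.

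By Sard's theorem, $\tilde Q|_{\mathcal S}$ has regular values $Q'\in(q(c_1),Q)$ arbitrarily close to $Q$. For such a value, maximize $\theta_1-\theta_2$ over $\{\theta\in\mathcal S:\tilde Q\ge Q'\}$. The phases of $X$ are feasible. By permutation symmetry, a maximizer has $\theta_2\le\theta_j\le\theta_1$ for all $j$.

**Step 5: The interior phases coincide.** Holding $P$ constant in the definition of $\tilde Q$ gives $\partial_j\tilde Q=-4\sin\vartheta_j\cos\vartheta_j$. The active constraints have independent gradients, so the Karush–Kuhn–Tucker conditions apply. They give $\lambda\ge0$ and real $\mu_1,\mu_2$ such that

$$\chi(\vartheta_j)\cos\vartheta_j=\delta_{j2}-\delta_{j1},\qquad\chi(\vartheta):=-4\lambda\sin\vartheta+\mu_1\tan\vartheta+\mu_2.$$

Hence $\chi(\vartheta_2)>0>\chi(\vartheta_1)$, and $\chi(\vartheta_j)=0$ for $j\ge3$.

Now $\chi'=(\mu_1-4\lambda\cos^3\vartheta)/\cos^2\vartheta$, so the set where $\chi'<0$ is an interval. The function $\chi$ is therefore nondecreasing, then strictly decreasing, then nondecreasing, with the outer pieces possibly empty.

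Between $\vartheta_2$ and $\vartheta_1$, it cannot vanish on the first piece, because it starts positive. It cannot vanish on the last piece, because it ends negative. It thus has exactly one zero there, and $\theta_3=\dots=\theta_d$.

**Step 6: Conclusion.** The maximizer belongs to the three-level family. Its overlap $x'\in[c_1,c_2]$ satisfies $x'\le m(X)$ and $q(x')\ge Q'$. By monotonicity, $q(\min\{m(X),c_2\})\ge Q'$.

Letting $Q'\uparrow Q$ shows that $q(c_\star)=Q$ has a unique solution in $(c_1,c_2]$ and that $m(X)\ge c_\star$. The three-level spectrum with $x=c_\star$ has the same $(P,Q)$ and attains equality. ∎

## V. Combining with unitarity: proof of Theorem 4

Let $\mathcal E_u$ be the restriction of $\mathcal E$ to traceless matrices. We use the standard formulas $u=\|\mathcal E_u\|_2^2/(d^2-1)$ and $p=\mathrm{Tr}\,\mathcal E_u/(d^2-1)$ [7]. They give

$$(d^2-1)(u-p^2)=\|\mathcal E_u-p\,\mathcal I\|_2^2=\min_{p'}\|\mathcal E_u-p'\mathcal I\|_2^2. \tag{S8}$$

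**Step 1: Two test maps.** For traceless Hermitian $B$, define on traceless matrices

$$\mathcal C_B(\rho):=-i[B,\rho],\qquad\mathcal A_B(\rho):=\{B,\rho\}-\tfrac2d\mathrm{Tr}(B\rho)I.$$

On the full matrix space, the maps $\rho\mapsto A\rho B^\dagger$ and $\rho\mapsto A'\rho B'^\dagger$ have inner product $\mathrm{Tr}(A^\dagger A')\,\mathrm{Tr}(B'^\dagger B)$. Apply this to Eq. (6), and subtract the contribution of the input $I/\sqrt d$ using $\mathcal E(I)=I+M'-M$. The result is

$$\langle\mathcal C_B,\mathcal E_u\rangle=2d\,\mathrm{Tr}(BH),\qquad\|\mathcal C_B\|_2^2=2d\|B\|_2^2,$$

$$\langle\mathcal A_B,\mathcal E_u\rangle=-\big(d-\tfrac2d\big)\mathrm{Tr}(BM)-\tfrac2d\mathrm{Tr}(BM'),\qquad\|\mathcal A_B\|_2^2=2\big(d-\tfrac4d\big)\|B\|_2^2.$$

The same calculation shows that the maps $\mathcal C_B$, $\mathcal A_{B'}$ and $\mathcal I$ are mutually orthogonal.

**Step 2: The upper bounds.** Put $\mu:=\max\{0,\ \|M\|-\frac{d(d+1)}{d^2-2}r\}$. Take $B=|v\rangle\langle v|-I/d$, where $v$ is a top eigenvector of $M$. Using $M'\ge0$ and $\mathrm{Tr}M'=\mathrm{Tr}M=(d+1)r$, we get

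$$|\langle\mathcal A_B,\mathcal E_u\rangle|\ge\big(d-\tfrac2d\big)\mu,\qquad\|\mathcal A_B\|_2^2\le\tfrac2d\big(d-\tfrac2d\big)^2.$$

For $d=2$, the map $\mathcal A_B$ vanishes and $\mu=0$.

Also $\langle\mathcal C_\sigma,\mathcal E_u\rangle=4d\beta$ and $\|\mathcal C_\sigma\|_2^2=4d$. Bessel's inequality in Eq. (S8) now gives

$$\xi^2\ge4\beta^2+\tfrac12\mu^2.$$

Hence $\beta\le\xi/2$ and, by Cauchy–Schwarz, $\beta+\mu\le\frac32\xi$. Together with Lemmas 1 and 2, Theorem 2, and $\beta^2\le\Phi$, this proves Eq. (13). Since $\Gamma\le4\Phi$, it also gives $d_\diamond\le3\min\{1,\sqrt\Phi,r+\xi\}$.

**Step 3: Matching channels.** Depolarizing noise has $D=\xi=0$. It attains $d_\diamond\ge\min\{1,r\}$ with infidelity at most $r$.

For the other contribution, assume $r>0$ and scale $(r,D)$ down if necessary, so that the construction of Sec. III B has $z=\min\{\Phi,1/30\}$. Then $d_\diamond(\mathcal E_\star)\ge\sqrt z/2$. We bound its $\xi$ using Eq. (S8).

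Since $\|K_0-h_2I\|_2^2\le2(\delta+z)\le4z$, the map $\rho\mapsto K_0\rho K_0^\dagger$ is within $4\sqrt{dz}+4z$ of $h_2^2\mathcal I$ in Hilbert–Schmidt norm. The remaining parts of $\mathcal E_0$ have norms $\sqrt2(y-z)$ and $\sqrt{2n}\,w$. For $d\ge3$, the term $\epsilon\mathcal N$ has norm $\epsilon\sqrt{n/2+2/n}$.

Each of $y-z$, $w$ and $\epsilon$ is at most $3z$. So $\mathcal E_\star$ is within $O(\sqrt{dz})$ of a multiple of $\mathcal I$. Equation (S8) gives $\xi(\mathcal E_\star)\le C_3\sqrt z$ for a universal constant $C_3$.

Mixing a channel with the identity multiplies $r$, $D$, $\xi$ and $d_\diamond$ by the channel's weight. Give $\mathcal E_\star$ the weight $\min\{1,\xi/(C_3\sqrt z)\}$. The mixture meets all three constraints and has

$$d_\diamond\ge\tfrac12\min\{\sqrt z,\ \xi/C_3\}.$$

The better of this channel and the depolarizing channel attains a universal fraction of $\min\{1,\sqrt\Phi,r+\xi\}$. ∎
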